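# Complex Balance and the Inversion of Currents in Stochastic Chemical Reaction Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask when new kinetic constants can reverse every steady-state current of a stochastic mass-action process, at every population. Previous work decided when one particular inverted process, the dual, obeys mass action. We treat all inverted processes and let their steady state be arbitrary. We prove that inversion is possible if and only if the original constants are complex balanced, and we find all inverting constants. We then show that the obstruction survives the thermodynamic limit: if the Gaussian fluctuations are not Poisson-like, the inversion error stays proportional to the volume. By contrast, on a finite state space the mean currents can always be inverted.

## I. Introduction

Open chemical reaction networks (CRNs) sustain currents by exchanging matter with their surroundings [1,2]. Changing the surroundings changes the kinetic constants, and it is natural to ask whether such a change can make a network run backward.

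Marehalli Srinivas, Polettini, Esposito, and Avanzini [3] approached this question through the dual process, which is the time reversal of the stationary chemical process. Using the theory of Poisson-like steady states [4,5], they proved that the dual obeys mass action for all kinetic constants exactly when the deficiency is zero. They concluded that the currents of other networks cannot be inverted.

That conclusion needs more than their theorem. The dual has the same steady state as the original process and the same one-way fluxes, read backward. A process with opposite currents need have neither. On small state spaces there are indeed invertible processes whose dual is not mass-action (Sec. IV).

In this paper, we remove both restrictions. We prove that the currents of a reversible CRN can be inverted if and only if its constants are complex balanced. The obstruction appears in a finite window of populations, and it persists if each reaction may run backward at its own speed. This is our first main result.

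We then turn to the thermodynamic limit. Deterministic currents can always be inverted, and Ref. [3] left open how the stochastic obstruction disappears. We prove that, when currents are resolved by population, it does not disappear unless the Gaussian fluctuations are Poisson-like. This is our second main result.

Several earlier works are close to ours. Dual processes of CRNs also appear in Ref. [6], and Refs. [5,7] relate complex balance to balance properties of a single stationary measure. The effect of deficiency on dissipation is studied in Ref. [8]. Ref. [9] relates sub- and super-Poissonian noise to the direction of the fluxes in families of open networks. To our knowledge, the inversion problem with an unconstrained steady state has not been solved before.

Sections II and III set up the problem. The two main results are proved in Secs. IV and V. Section VI treats mean currents, and Sec. VII discusses the scope of the results.

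## II. Chemical Reaction Networks

We consider species $\alpha=1,\dots,s$ and reversible reactions $\rho\in\mathcal R=\{\pm1,\dots,\pm r\}$. Reaction $\rho$ turns the complex $\nu_\rho\in\mathbb N^s$ into a different complex $\nu_{-\rho}$ and has kinetic constant $k_\rho>0$. The vectors $\nabla_\rho=\nu_{-\rho}-\nu_\rho$ with $\rho>0$ are the columns of the stoichiometric matrix $\nabla$. They span a space $S$ and generate a lattice $\Lambda\subset S$. The vectors of $S^\perp$ are the conservation laws.

With $\partial$ the incidence matrix of the graph of complexes, the deficiency is $\delta=\dim\ker\nabla-\dim\ker\partial$. The deterministic currents at concentrations $x$ are

$$u_\rho(x)=k_\rho x^{\nu_\rho}-k_{-\rho}x^{\nu_{-\rho}},$$

and we write $u=(u_\rho)_{\rho>0}$.

The constants are *detailed balanced* if $u(x)=0$ for some $x>0$. This is equivalent to Wegscheider's condition, $\prod_{\rho>0}(k_\rho/k_{-\rho})^{\phi_\rho}=1$ for all integer $\phi\in\ker\nabla$.

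The constants are *complex balanced* if $\partial u(x)=0$ for some $x>0$. If $\delta=0$, all constants are complex balanced [10]. If $\delta>0$, the complex-balanced ones form a variety of codimension $\delta$ [11].

## III. Stochastic Dynamics

### A. Chemical process

At population $n\in\mathbb N^s$, reaction $\rho$ fires at rate $\omega_\rho(n)=k_\rho(n)_{\nu_\rho}$, where

$$(n)_\nu=\prod_\alpha n_\alpha(n_\alpha-1)\cdots(n_\alpha-\nu_\alpha+1).$$

The populations split into connected *components* $\Omega$, which do not depend on $k$. On each component the process is positive recurrent, and its unique steady state $p$ has finite moments of all orders (Theorem 1.1 of Ref. [12]; see also Ref. [13]).

The steady-state currents are

$$J_\rho(n)=\omega_\rho(n)p(n)-\omega_{-\rho}(n+\nabla_\rho)p(n+\nabla_\rho).$$

They satisfy $\sum_{\rho\in\mathcal R}J_\rho(n)=0$ and vanish unless $n\ge\nu_\rho$. In terms of $f(n)=n!\,p(n)$,

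$$J_\rho(n)=\frac{(n)_{\nu_\rho}}{n!}\big[k_\rho f(n)-k_{-\rho}f(n+\nabla_\rho)\big].\tag{1}$$

If $k$ is complex balanced at $x$, then $f(n)=x^n/\mathcal N$ on each component, with $\mathcal N$ a normalization constant [4]. In that case

$$J_\rho(n)=u_\rho(x)\,\frac{x^{n-\nu_\rho}}{\mathcal N\,(n-\nu_\rho)!}.\tag{2}$$

### B. Inverted processes

Bars refer to a second set of constants $\bar k$ on the same CRN, with its own steady state $\bar p$. We say that $\bar k$ *inverts* $k$ if $\bar J_\rho(n)=-J_\rho(n)$ for all reactions and populations, on every component. No relation between $\bar p$ and $p$ is assumed.

Let $W_R\subset\Lambda$ be the set of sums of at most $R$ vectors $\nabla_\rho$, $\rho\in\mathcal R$. A population $n_0$ is *$R$-deep* if every reaction can fire everywhere in the window $n_0+W_R$. Every population with large enough entries is $R$-deep.

## IV. Kinetic Invertibility

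**Theorem 1.** *Let $k$ not be complex balanced. Let $\bar k$ be any kinetic constants, and let $\gamma_\rho=\gamma_{-\rho}>0$. There are an integer $R$ and a nonzero polynomial $\Pi(n)$, depending on $n$ only through the conserved quantities, with the following property. If $n_0$ is $R$-deep and $\Pi(n_0)\neq0$, then*

$$\bar J_\rho(n)=-\gamma_\rho J_\rho(n)\tag{3}$$

*fails for some reaction $\rho$ and some $n\in n_0+W_R$.*

Without conservation laws, $\Pi$ is a nonzero constant, so every deep window is obstructed.

***Proof.*** Suppose that Eq. (3) holds on $n_0+W_R$. We regard $f$ and $\bar f$ as functions of $v=n-n_0\in\Lambda$ and let $T^v$ denote the shift by $v$. Set $\tilde k_\rho=\bar k_\rho/\gamma_\rho$ and

$$U_\rho=k_\rho-k_{-\rho}T^{\nabla_\rho},\qquad \tilde U_\rho=\tilde k_\rho-\tilde k_{-\rho}T^{\nabla_\rho}.$$

By Eq. (1), inversion and stationarity on $W_R$ read

$$U_\rho f+\tilde U_\rho\bar f=0\quad\text{for all }\rho,\tag{4}$$

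$$\mathcal Hf:=\sum_{\rho\in\mathcal R}(n_0+v)_{\nu_\rho}\,U_\rho f=0.\tag{5}$$

Since $k$ is not detailed balanced, we can fix an integer cycle $\phi$ that violates Wegscheider's condition.

If $\bar k$ is detailed balanced, then $\bar J=0$, so $f(v+\nabla_\rho)/f(v)=k_\rho/k_{-\rho}$ on $W_R$. For large $R$, multiplying these ratios around $\phi$ gives a contradiction. We may therefore assume that neither $k$ nor $\tilde k$ is detailed balanced.

Let $\mathbb A=\mathbb R[\Lambda]$ be the commutative ring of finite linear combinations of shifts. For $Q\in\mathbb A$, define $Q(x)$ by replacing $T^v$ with $x^v$. Let $I$ be the ideal generated by the operators $U_\rho\tilde U_\sigma-U_\sigma\tilde U_\rho$.

We say that an identity holds *locally* if it holds on $W_{R-R'}$, with $R'$ independent of $R$ and $n_0$. Eliminating $\bar f$ from Eq. (4) shows that each fixed element of $I$ annihilates $f$ locally. Only finitely many such identities will be used, and $R$ is chosen last.

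*Step 1: the positive exponential solutions.* Put

$$q_\rho(g)=\frac{k_\rho+g\tilde k_\rho}{k_{-\rho}+g\tilde k_{-\rho}},\qquad \Phi(g)=\prod_{\rho>0}q_\rho(g)^{\phi_\rho}-1 .$$

Let $\Xi$ be the set of $x>0$, with $\ln x\in S$, for which some $g>0$ satisfies $U_\rho(x)+g\tilde U_\rho(x)=0$ for all $\rho$. These equations say that $x^{\nabla_\rho}=q_\rho(g)$, which determines $x$ from $g$ and forces $\Phi(g)=0$. The function $\Phi$ is rational and $\Phi(0)\ne0$. Hence $\Xi$ is finite.

Fix $x\in\Xi$, with value $g_0$. The maximal ideal $\mathfrak m=\{Q:Q(x)=0\}$ contains $I$. Let $\mathcal O$ be the localization of $\mathbb A/I$ at $\mathfrak m$.

Some $\tilde U_\sigma(x)$ is nonzero, because $\tilde k$ is not detailed balanced. So $G=-U_\sigma/\tilde U_\sigma$ is an element of $\mathcal O$, with value $g_0$ at $x$. The generators of $I$ give $U_\rho+G\tilde U_\rho=0$ in $\mathcal O$. Thus

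$$T^{\nabla_\rho}=q_\rho(G),\qquad U_\rho=\frac{c_\rho\,G}{k_{-\rho}+G\tilde k_{-\rho}},\qquad c_\rho=k_\rho\tilde k_{-\rho}-k_{-\rho}\tilde k_\rho .\tag{6}$$

Not all $c_\rho$ vanish, because $k$ is not detailed balanced.

Equation (6) implies $\Phi(G)=0$. Since $g_0$ is a zero of $\Phi$ of finite order, $\epsilon=G-g_0$ is nilpotent. Every shift is then a polynomial in $\epsilon$, and so

$$\mathcal O\cong\mathbb R[\epsilon]/(\epsilon^N)\quad\text{for some }N\ge1 .$$

In particular, $\mathcal O=\mathbb A/(I+\mathfrak m^N)$.

Taking logarithms of unipotent elements gives $x^{-v}T^v=e^{\tau(v)}$, where $\tau:S\to\epsilon\mathcal O$ is linear. If $N\ge2$, then $\tau(v)=(t\cdot v)\epsilon+O(\epsilon^2)$ for some $t\in S$, and

$$t\cdot\nabla_\rho=\frac{q_\rho'(g_0)}{q_\rho(g_0)}=\frac{-c_\rho}{(k_\rho+g_0\tilde k_\rho)(k_{-\rho}+g_0\tilde k_{-\rho})}.\tag{7}$$

Finally, we construct a projector. The ideal $\mathfrak m^N$ is finitely generated and vanishes in $\mathcal O$, so $Q\,\mathfrak m^N\subset I$ for some $Q\notin\mathfrak m$. Multiplying $Q$ by its inverse modulo $\mathfrak m^N$ gives $E_x\in\mathbb A$ with

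$$1-E_x\in\mathfrak m^N,\qquad E_x\,\mathfrak m^N\subset I.\tag{8}$$

It follows that $E_x$ equals $1$ at $x$ and $0$ at the other points of $\Xi$.

*Step 2: some projection of $f$ is nonzero.* Let $E=\sum_{x\in\Xi}E_x$, with $E=0$ if $\Xi$ is empty. We claim that there is an $R_0$ such that no positive pair $(f,\bar f)$ satisfies both Eq. (4) and $Ef=0$ on $W_{R_0}$.

Equation (4) can be written as

$$k_\rho f(v)+\tilde k_\rho\bar f(v)=k_{-\rho}f(v+\nabla_\rho)+\tilde k_{-\rho}\bar f(v+\nabla_\rho).$$

The values of $f+\bar f$ at neighboring points therefore differ by at most a fixed factor.

Suppose the claim is false. Normalize by $f(0)+\bar f(0)=1$ and take a pointwise limit as $R_0\to\infty$. This shows that the set $\mathcal B$ of normalized nonnegative pairs solving Eq. (4) and $Ef=0$ on all of $\Lambda$ is nonempty. It is also convex, and compact for pointwise convergence.

We now use a classical eigenvector argument for positive operators [14]. Shifting by a basis vector of $\Lambda$ and renormalizing maps $\mathcal B$ continuously into itself. By the Schauder–Tychonoff theorem, $\mathcal B$ contains an eigenvector of this shift, with positive eigenvalue. The elements of $\mathcal B$ with that eigenvalue form a compact convex set, which the other renormalized shifts preserve. Repeating the argument through the basis yields a pair

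$$(f,\bar f)=(1-\theta,\theta)\,x^v\in\mathcal B,\qquad x>0,\quad \ln x\in S,\quad 0\le\theta\le1 .$$

By Eq. (4), $\theta=0$ would make $k$ detailed balanced, and $\theta=1$ would make $\tilde k$ detailed balanced. Hence $0<\theta<1$ and $x\in\Xi$. But then $Ef=(1-\theta)x^v\neq0$, a contradiction.

For the actual steady state, we can thus choose $x\in\Xi$ such that $f_1=E_xf$ is nonzero somewhere on $W_{R_0}$.

*Step 3: the projection is itself stationary.* Put $f_2=f-f_1$ and let $d$ be the largest order of a reaction. By Eq. (8), $(1-E_x)f_1=0$ and $E_xf_2=0$ locally.

If $Qh=0$ locally and $P$ is a polynomial of degree at most $d$, then $Q^{d+1}(Ph)=0$ locally. Indeed, $Q(Ph)-P\,Qh$ is a sum of translates of $h$ multiplied by polynomials of lower degree, and induction on the degree applies. Therefore, locally,

$$(1-E_x)^{d+1}\mathcal Hf_1=0,\qquad E_x^{d+1}\mathcal Hf_2=0 .$$

Since $\mathcal Hf_1=-\mathcal Hf_2$, both operators annihilate $\mathcal Hf_1$. They are coprime polynomials in $E_x$, so $\mathcal Hf_1=0$ locally.

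Choose representatives $Q_i\in\mathbb A$ of $\epsilon^i$ for $0\le i<N$. Define a linear functional on $\mathcal O$ by $\lambda(\epsilon^i)=(Q_if_1)(0)$. If $Q$ vanishes in $\mathcal O$, then $QE_x\in I$ by Eq. (8). Hence $(Qf_1)(0)=\lambda(Q)$ for each fixed $Q\in\mathbb A$, once $R$ is large.

Taking $Q=T^v$ with $v\in W_{R_0}$ shows that $\lambda\ne0$. Taking $Q=T^vU_\rho$ turns $\mathcal Hf_1=0$ into

$$\sum_{\rho\in\mathcal R}(n_0+v)_{\nu_\rho}\,\lambda\big(e^{\tau(v)}U_\rho\big)=0\tag{9}$$

on any prescribed finite subset of $\Lambda$, once $R$ is large. The left side is a polynomial in $v$ of degree less than $N+d$. We choose $R$ so large that it must vanish for all $v\in S$.

*Step 4: Eq. (9) cannot be solved for every $n_0$.* Let $Z_x$ be the set of real vectors $n_0$ for which Eq. (9), imposed for all $v\in S$, has a solution $\lambda\ne0$. This is a finite linear system for $\lambda$, with coefficients polynomial in $n_0$. So $Z_x$ is an algebraic set.

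The set $Z_x$ is invariant under translations by $S$, as one sees by replacing $\lambda$ with $\lambda(e^{\tau(v)}\,\cdot\,)$. If $Z_x\ne\mathbb R^s$, some nonzero polynomial in the conserved quantities therefore vanishes on it. The product of these polynomials over $\Xi$ is the required $\Pi$. It remains to exclude $Z_x=\mathbb R^s$, which we now assume.

If $N=1$, Eq. (9) at $v=0$ gives

$$\sum_{\rho\in\mathcal R}(n_0)_{\nu_\rho}\,x^{-\nu_\rho}u_\rho(x)=0\quad\text{for all }n_0 .$$

As in Ref. [5], the falling factorials of distinct complexes are linearly independent, so $\partial u(x)=0$. This contradicts the hypothesis on $k$.

Now let $N\ge2$. By Eq. (7), $t\neq0$. Among the vectors $z\in S$ with $t\cdot z\ne0$, choose one with minimal support $\mathcal A$. Every vector of $S$ supported in $\mathcal A$ is a multiple of $z$. Otherwise there would be a nonzero such vector orthogonal to $t$, and subtracting a multiple of it would shrink the support of $z$.

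The restrictions of conservation laws to $\mathcal A$ therefore fill the hyperplane orthogonal to $z$ in $\mathbb R^{\mathcal A}$. Take any positive vector on $\mathcal A$ that is not orthogonal to $z$. It extends to a vector

$$\beta\in b\,t+S^\perp,\qquad b\ne0,\qquad \beta_\alpha>0\ \text{ for }\alpha\in\mathcal A .$$

Call $\rho$ *active* if $c_\rho\neq0$. Inactive reactions drop out of Eq. (9) by Eq. (6), and the reverse of an active reaction is active. Let $\nu^*$ maximize $\beta\cdot\nu_\rho$ over the active reactions.

Every active $\rho$ attaining this maximum has $\beta\cdot\nabla_\rho\le0$. By Eq. (7), the inequality is strict and $c_\rho$ has the sign of $b$.

Let $\mathcal P=\{\alpha:\beta_\alpha>0\}$. For large $L$, evaluate Eq. (9) at $v=yz$, $y\in\mathbb R$, and

$$n_{0,\alpha}=L^{\beta_\alpha}\quad(\alpha\in\mathcal P),\qquad n_{0,\alpha}=\nu^*_\alpha\quad(\alpha\notin\mathcal P).$$

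Because $z$ is supported in $\mathcal P$, the factor $(n_0+yz)_{\nu_\rho}$ vanishes unless $\nu_{\rho,\alpha}\le\nu^*_\alpha$ for all $\alpha\notin\mathcal P$. In that case it is asymptotic to $C_\rho L^{\beta_{\mathcal P}\cdot\nu_\rho}$, where $\beta_{\mathcal P}$ is the positive part of $\beta$ and $C_\rho>0$ does not depend on $y$. For such an active $\rho$,

$$\beta_{\mathcal P}\cdot(\nu_\rho-\nu^*)\le\beta\cdot(\nu_\rho-\nu^*)\le0 .$$

Divide Eq. (9) by $L^{\beta_{\mathcal P}\cdot\nu^*}$ and let $L\to\infty$, along a sequence on which the normalized solutions converge to some $\lambda\ne0$. Only reactions attaining the maximum can survive, and at least one does. We obtain

$$\lambda\big(e^{y\tau(z)}Y\big)=0\quad\text{for all }y,\qquad Y=\sum_{\rho\ \text{surviving}}C_\rho U_\rho .$$

By Eq. (6), the constant terms of these $U_\rho$ all have the sign of $b$. So $Y$ is invertible in $\mathcal O$.

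Differentiating in $y$ shows that $\lambda$ annihilates every $\tau(z)^iY$. These elements span $\mathcal O$, since $t\cdot z\ne0$. Thus $\lambda=0$, a contradiction. $\square$

**Corollary 1.** *Constants $k$ can be inverted if and only if they are complex balanced. If $k$ is complex balanced at $x$ but not detailed balanced, the inverting constants are exactly the positive ones of the form*

$$\bar k_\rho=k_{-\rho}\,x^{\nabla_\rho}+a_\rho\,x^{-\nu_\rho},\qquad a_\rho=a_{-\rho}\in\mathbb R.\tag{10}$$

***Proof.*** A nonzero polynomial cannot vanish on all populations with large entries. So Theorem 1 shows that complex balance is necessary.

Equation (10) is equivalent to $\bar u(x)=-u(x)$. Such constants are complex balanced at $x$, and they invert $k$ by Eq. (2).

Conversely, let $\bar k$ invert $k$. By symmetry, $\bar k$ is complex balanced at some $\bar x$. Take a reaction with $u_\sigma(x)\ne0$ and compare Eq. (2) for the two processes at neighboring deep populations. This gives $\bar x^{\nabla_\rho}=x^{\nabla_\rho}$ for all $\rho$, hence $\bar p=p$. Equation (1) then gives $\bar u(x)=-u(x)$. $\square$

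The dual process of Ref. [3] is the point $a=0$ of this $r$-parameter family. The invertible constants fill the whole parameter space if $\delta=0$, and have codimension $\delta$ otherwise.

For catalysis we obtain a statement with no exceptional constants. In the catalytic CRNs of Ref. [3], each internal reaction has a catalyst on both sides. The remaining species, called substrates, are exchanged through reactions $X_\alpha\rightleftharpoons\emptyset$.

**Corollary 2.** *If the exchange reaction of some substrate carries a nonzero current at some population, the constants of the catalytic CRN cannot be inverted.*

***Proof.*** The complex $X_\alpha$ takes part only in its exchange reaction. Complex balance would make $u_\rho(x)$ vanish for that reaction, and hence $J_\rho$ too, by Eq. (2). Corollary 1 applies. $\square$

*Example.* Depth is needed in Theorem 1. Consider $\mathrm A\rightleftharpoons\mathrm B$ and $2\mathrm A\rightleftharpoons\mathrm A+\mathrm B$ with two molecules in total. The only loop consists of the two reactions joining $(2,0)$ and $(1,1)$. The currents are therefore described by one number, which can always be inverted (Sec. VI).

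A mass-action dual, however, would require

$$\frac{f(1,1)}{f(2,0)}=\frac{f(0,2)}{f(1,1)}=\frac{k_1}{k_{-1}},$$

which forces $J=0$. Away from equilibrium, this process is invertible although its dual is not mass-action.

*Example.* The polynomial $\Pi$ is also needed. Consider $\mathrm A\rightleftharpoons\mathrm B$ and $\mathrm A+\mathrm E\rightleftharpoons\mathrm B+\mathrm E$. For fixed $n_{\mathrm E}\geq1$, this CRN acts as two parallel unimolecular reactions, which have zero deficiency. Its currents can thus be inverted for any one chosen value of $n_{\mathrm E}$. Yet it is not complex balanced unless $k_1/k_{-1}=k_2/k_{-2}$.

## V. Thermodynamic Limit

At volume $V$ the rates are $V^{1-|\nu_\rho|}k_\rho(n)_{\nu_\rho}$, where $|\nu_\rho|$ is the order of the reaction. Let $x>0$ be a deterministic fixed point that is linearly stable within $x+S$. Let $\Omega_V$ be the component of a population $n_V=Vx+O(1)$. We assume that $n/V\to x$ in probability under the steady states on $\Omega_V$. No such assumption is made for $\bar k$.

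We use the inner product $\langle a,b\rangle=\sum_\alpha a_\alpha b_\alpha/x_\alpha$, in which Poisson-like fluctuations have identity covariance on $S$. With $j=u(x)$, define operators on $S$ by

$$Dy=\sum_{\rho\in\mathcal R}k_\rho x^{\nu_\rho}\langle\nabla_\rho,y\rangle\nabla_\rho,\qquad M(j)y=\frac12\sum_{\rho>0}j_\rho\langle\nu_\rho+\nu_{-\rho},y\rangle\nabla_\rho .$$

The operator $D$ is positive definite. The Jacobian of the rate equations is $A=-D/2+M(j)$, and the covariance $\Sigma$ of the linear noise approximation [15] solves

$$A\Sigma+\Sigma A^*+D=0.\tag{11}$$

The operator $B(j)=M(j)+M(j)^*$ is linear in $j$. Summing over complexes $\kappa$, it satisfies

$$\langle y,B(j)y\rangle=\sum_\kappa(\partial j)_\kappa\langle\nu_\kappa,y\rangle^2 .\tag{12}$$

By Eq. (11), $\Sigma=1$ if and only if $B(j)=0$.

**Theorem 2.** *If $B(j)\neq0$, there is an $\eta>0$, depending only on the CRN, $k$, and $x$, such that for every compact set $K$ of positive kinetic constants,*

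$$\liminf_{V\to\infty}\ \inf_{\bar k\in K}\ \frac1V\sum_{\rho>0}\sum_{n\in\Omega_V}\big|J_\rho(n)+\bar J_\rho(n)\big|\ \ge\ \eta .\tag{13}$$

***Proof.*** With $C=\Sigma-1$, Eq. (11) becomes

$$\tfrac12(DC+CD)=M\Sigma+\Sigma M^*.$$

Multiply by $C\Sigma^{-1}$ and take the trace. Since $C$ and $\Sigma$ commute,

$$\operatorname{tr}\big[B(j)(\Sigma-1)\big]=\operatorname{tr}\big[DC\Sigma^{-1}C\big]\ge0,\tag{14}$$

with strict inequality unless $\Sigma=1$. This holds for any constants for which Eq. (11) has a positive definite solution.

Choose volumes and constants $\bar k^V\in K$ that realize the left side of Eq. (13). Pass to a subsequence on which $\bar k^V\to\bar k$ and the laws of $y=(n-n_V)/\sqrt V$ under $\bar p$ converge vaguely.

View the currents as signed measures in $y$. Appendix A proves the vague limits

$$V^{-1}J_\rho\to j_\rho\,\mu,\qquad V^{-1}\bar J_\rho\to j'_\rho\,\mu' .$$

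Here $\mu$ is the centered Gaussian with covariance $\Sigma$, and $j'$ is a nonnegative multiple of $\bar u(x)$. If $j'\neq0$, then $\mu'$ is a Gaussian probability measure whose covariance $\Sigma'$ solves Eq. (11) for $\bar k$. If $j'=0$, we may take $\mu'=\mu$. In both cases, Eq. (14) gives

$$\operatorname{tr}\big[B(j')(\Sigma'-1)\big]\ge0.\tag{15}$$

The total variation norm is lower semicontinuous under vague convergence. So the left side of Eq. (13) is at least

$$\eta:=\inf\sum_{\rho>0}\big\|j_\rho\mu+j'_\rho\mu'\big\|,$$

where the infimum runs over all vectors $j'$ and Gaussian probability measures $\mu'$ that obey Eq. (15). This number does not depend on $K$.

Suppose that $\eta=0$. Along a minimizing sequence, comparing total masses gives $j'\to-j$. Since $j\ne0$, it follows that $\mu'\to\mu$, and hence $\Sigma'\to\Sigma$ because the measures are Gaussian. Equation (15) then yields $\operatorname{tr}[B(j)(\Sigma-1)]\le0$. This contradicts the strict inequality in Eq. (14). $\square$

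*Remark.* The criterion is exact at the Gaussian level. Suppose $B(j)=0$ and $\bar u(x)=-j$. Then $\bar A+\bar A^*=-\bar D$, so $x$ is stable for $\bar k$ and $\bar\Sigma=1$. Whenever $\bar p$ also concentrates at $x$, the limiting current measures are opposite.

*Remark.* Consider a CRN with no conservation laws and with at most two molecules in each complex. If $B(j)=0$, then Eq. (12) and $\nabla j=0$ give $\sum_\kappa(\partial j)_\kappa P(\nu_\kappa)=0$ for every polynomial $P$ of degree at most two. Such polynomials can take arbitrary values on these complexes, so $\partial j=0$.

For these CRNs, under our assumptions, there is thus a dichotomy. Either the inversion is exact at every volume, or its error is at least proportional to $V$.

*Example.* For $\mathrm A\rightleftharpoons2\mathrm A$ and $\mathrm A\rightleftharpoons\emptyset$, the fixed point has $j_1=j_2$ and $B=2j_1/x$. The limiting Fano factor is

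$$\Sigma=1+\frac{j_1}{x\,(2k_{-1}x+k_2-k_1)},$$

where the denominator is positive by stability. Reversing $j_1$ moves the Fano factor across one. The two current profiles then have different widths and cannot cancel.

## VI. Mean Currents

The obstruction concerns currents resolved by population. To show this, fix a component $\Omega$ and consider $\langle J_\rho\rangle=\sum_nJ_\rho(n)$. Let $\mathcal K\subset\ker\nabla$ be the span of the net reaction counts of closed paths in $\Omega$.

**Proposition.** *Suppose that $\dim\mathcal K\le1$, or that $\langle J\rangle$ is continuous in $k$, as it is when $\Omega$ is finite. Then the attainable vectors $\langle J\rangle$ form the whole space $\mathcal K$. In particular, mean currents can be inverted for any deficiency.*

***Proof.*** If $\psi$ has polynomially bounded increments along reactions, then

$$\sum_{\rho>0}\sum_nJ_\rho(n)\big[\psi(n+\nabla_\rho)-\psi(n)\big]=0.\tag{16}$$

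For bounded $\psi$ this is stationarity. The general case follows by truncation and dominated convergence, since all moments are finite.

If $a\perp\mathcal K$, the numbers $a_\rho$ are the increments of a function on $\Omega$. Equation (16) then gives $a\cdot\langle J\rangle=0$, so $\langle J\rangle\in\mathcal K$.

For $a\in\mathcal K$, take $k_{\pm\rho}=e^{\pm a_\rho/2}$. Stationarity bounds the ratios of neighboring probabilities by a polynomial, so Eq. (16) applies to $\ln f$. We obtain the entropy production [1],

$$a\cdot\langle J\rangle=\sum_{\rho>0}\sum_{n\ge\nu_\rho}J_\rho(n)\ln\frac{k_\rho f(n)}{k_{-\rho}f(n+\nabla_\rho)}\ge0 .$$

Equality would make $a$ the increment of $\ln f$, so that $a\perp\mathcal K$ and $a=0$.

For $\dim\mathcal K=1$, both directions are therefore attained. Rescaling all constants gives every magnitude, and $a=0$ gives zero.

In the continuous case, fix $j\in\mathcal K$. For small $\zeta>0$, we have $a\cdot(\langle J\rangle-\zeta j)>0$ on the unit sphere of $\mathcal K$. By Brouwer's theorem, $\langle J\rangle=\zeta j$ for some $a$ in the unit ball. Dividing all constants by $\zeta$ completes the proof. $\square$

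The proposition covers the catalytic example of Ref. [3], which has a single stoichiometric cycle.

## VII. Discussion and Conclusions

The failure of mass action for the dual process [3] is part of a stronger rigidity. Without complex balance, no mass-action process on the same network has the opposite currents on all components, whatever its steady state. Deficiency is the codimension of the invertible constants.

The thermodynamic limit removes this obstruction only if the currents are summed over populations. On the scale $\sqrt V$, Eq. (14) ties the direction of the currents to the deviation from Poisson-like noise. A process that reverses the currents must then change the shape of its fluctuations.

The results have three limitations. With conservation laws, Theorem 1 allows constants tuned to particular values of the conserved quantities, and our second example shows that this is unavoidable. Theorem 2 assumes concentration at a stable fixed point and keeps $\bar k$ in a compact set, although the gap is the same for all such sets. Finally, for infinite components with several cycles, the inversion of mean currents is conditional on their continuity in the constants.

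## Appendix A: Gaussian Limit of the Currents

We give the form of the system-size expansion [15] used in Sec. V. Let positive constants $k^V$ converge to positive constants $k$, for which $x$ need not be a fixed point. Suppose that the steady-state laws of $y$ converge vaguely to a measure $\mu_0$ on $S$, of mass at most one.

Uniformly on bounded sets of $y$,

$$\omega_\rho=Vk^V_\rho x^{\nu_\rho}\Big[1+V^{-1/2}\langle\nu_\rho,y\rangle+O(V^{-1})\Big],$$

and the jumps of $y$ are $\nabla_\rho/\sqrt V$. Testing against continuous functions of compact support gives $V^{-1}J_\rho\to u_\rho(x)\mu_0$.

For smooth $\psi$ of compact support, Taylor expansion of the generator gives

$$\mathcal L_V\psi=\langle b_V+Ay,\operatorname{grad}\psi\rangle+\tfrac12\operatorname{tr}(D\operatorname{Hess}\psi)+o(1),$$

where $b_V=\sqrt V\sum_{\rho>0}u^V_\rho(x)\nabla_\rho$. The steady-state average of $\mathcal L_V\psi$ is zero.

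Suppose that $\mu_0\ne0$. If $b_V$ were unbounded, dividing by $|b_V|$ would show that $\mu_0$ is invariant under translations along some line. This is impossible for a finite nonzero measure. So $b_V$ converges along a subsequence, and $\mu_0$ is infinitesimally invariant for an Ornstein–Uhlenbeck process. By Echeverría's theorem (Theorem 4.9.17 of Ref. [16]), its normalization is a stationary law of that process.

The operator $A$ must be stable. Otherwise, since $D>0$, the projection of the process on some eigenvector of $A^*$ would have a conditional variance tending to infinity, which excludes a stationary law. Thus $\mu_0$ is a multiple of a Gaussian whose covariance is positive definite and solves Eq. (11). Absorbing its mass into $u(x)$ gives the limit stated for $\bar J$.

For the original constants, $b_V=0$, and it remains to show that no mass is lost. By stability, there is a positive definite quadratic form $H$ with $\langle Ay,\operatorname{grad}H\rangle\le-2|y|^2$. For small $\zeta>0$ and large $V$, on the set $H<\zeta V$,

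$$\mathcal L_VH\le-2|y|^2+O\big(|y|^3/\sqrt V\big)+O(1)\le C_0-|y|^2 .$$

The function $\psi=\min(H-\zeta V,0)$ has finite support in $\Omega_V$. It satisfies $\mathcal L_V\psi\le\mathcal L_VH$ where $H<\zeta V$, and $\mathcal L_V\psi\le0$ elsewhere. Stationarity gives

$$\sum_{H<\zeta V}p(n)\,|y|^2\le C_0 .$$

The probability of $H\ge\zeta V$ tends to zero by assumption. The laws of $y$ are therefore tight, and they converge to the centered Gaussian $\mu$.
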